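\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wid}{\omega}
\newcommand{\IP}[2]{\langle #1,#2\rangle}

\title{Simple Proofs of the Stability of $\eps$-Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\eps$-kernel of a set $P$ of $n$ points in $\R^d$ is a subset that reaches as far as $P$ in every direction, up to an $\eps$ fraction of the width. Agarwal, Phillips, and Yu proved two stability theorems for kernels. First, a kernel of size $O(1/\eps^{(d-1)/2})$ can be maintained with $O(1)$ changes and $O(1/\eps^{(d-1)/2}+\log n)$ time per insertion or deletion. Second, if $P$ has an $\eps$-kernel of size $\kappa$, then it has an $(\eps/2)$-kernel of size $O(\kappa^{\lfloor d/2\rfloor}\log^{d-2}(1/\eps))$, and the exponent of $\kappa$ cannot be lowered. We give simpler proofs of both. For the first, stability comes from a one-line invariant: each chosen point is at least as good, for its own objective, as every point outside the kernel. The algorithm is deterministic, its bounds hold in the worst case, and it calls no earlier kernel algorithm. For the second, one rounding step replaces a recursive geometric construction.
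\end{abstract}

\section{Introduction}

Many geometric quantities can be approximated by computing them on a small, well chosen subset of the input, called a \emph{coreset}; see the survey~\cite{AHV05}. If other structures are built on top of a coreset, then every change to it has a cost. It is therefore useful to know how much a coreset must change when the input or the required accuracy changes a little.

\paragraph{$\eps$-kernels.}
For a compact set $P\subset\R^d$ and a vector $u$, let
\[
h(P,u)=\max_{p\in P}\IP{p}{u},\qquad \wid(P,u)=h(P,u)+h(P,-u).
\]
A subset $K$ of a finite set $P$ is an \emph{$\eps$-kernel} of $P$ if $h(P,u)-h(K,u)\le\eps\,\wid(P,u)$ for all $u$. Throughout, $0<\eps\le1$, the dimension $d\ge2$ is fixed, and constants depend only on $d$. We write
\[
k=\lceil 1/\eps^{(d-1)/2}\rceil .
\]
Kernels were introduced by Agarwal, Har-Peled, and Varadarajan~\cite{AHV04}, who showed that size $O(k)$ always suffices. Faster constructions appear in~\cite{Cha06,AFM17}, and smallest kernels in the plane are computed in~\cite{AH23}. Chan~\cite{Cha09} maintained a kernel under insertions and deletions in $O(\log n)$ time for constant $\eps$. Stability was studied by Agarwal, Phillips, and Yu~\cite{APY10}. We reprove their two main theorems, of which we know no other proofs.

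\paragraph{Dynamic stability.}
A maintained kernel is \emph{stable} if each update of $P$, that is, each insertion or deletion, changes it by $O(1)$ points. We start from $P=\emptyset$ and work on a real RAM that finds the grid cell of a point in constant time, as the algorithm of~\cite{APY10} also requires.

\begin{theorem}[\cite{APY10}]\label{thm:dynamic}
A stable $\eps$-kernel of $P\subset\R^d$ of size $O(1/\eps^{(d-1)/2})$ can be maintained deterministically in $O(1/\eps^{(d-1)/2}+\log n)$ time per update, where $n$ is the current size of $P$. The time and the number of changes are worst-case bounds.
\end{theorem}

The original proof snaps the points to a grid of columns and runs the discrete nearest-neighbor algorithm of~\cite{Cha06} on groups of columns. It keeps a greedy assignment of points to a changing ordered list of sites, and repairs the assignment by chains of swaps. It also uses Chan's dynamic structure twice, once as a black box and once in modified form, and is de-amortized afterwards.

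Section~\ref{sec:dynamic} keeps two ideas of~\cite{APY10}: different sites get different points, and peeled anchor sets protect the coordinate frame. The main simplification is that, while a kernel is being built or used, \emph{the set of points outside it only shrinks}. A point that was best when chosen then stays good enough, so there is no order to keep and nothing to swap. For the same reason the kernel can be built while updates arrive. Peeling, choosing, and repairing all use a single kind of exact query, which removes the columns and the discrete nearest-neighbor algorithm. For the $\log n$ term we follow Chan's idea of geometrically shrinking layers, and we prove in full the version that we need.

\paragraph{Approximation stability.}
Let $\kappa(P,\eps)$ be the size of a smallest $\eps$-kernel of $P$.

\begin{theorem}[\cite{APY10}]\label{thm:approx}
For every finite $P\subset\R^d$,\footnote{We write $\log(2/\eps)$ so that the bound is meaningful near $\eps=1$. For $\eps>1$ one has $\kappa(P,\eps/2)\le\kappa(P,1/2)=O(1)$.}
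\[
\kappa(P,\eps/2)=O\bigl(\min\{\kappa(P,\eps)^{\lfloor d/2\rfloor}\log^{d-2}(2/\eps),\ 1/\eps^{(d-1)/2}\}\bigr).
\]
For every $m>d$ there are $P$ and $\eps$ with $\kappa(P,\eps)=m$ and $\kappa(P,\eps/2)=\Omega(m^{\lfloor d/2\rfloor})$.
\end{theorem}

The original upper bound decomposes a shell around the convex hull of the kernel. It discretizes heights and angles, builds recursive exponential grids, and follows the error along a sequence of helper points. Section~\ref{sec:approx} works with directions instead. On a simplex of directions, the task becomes that of finding an approximate Pareto set for $d$ objectives, and the rounding of Papadimitriou and Yannakakis~\cite{PY00} solves it in one step.

\paragraph{Results used.}
We use three classical facts without proof, each in fixed dimension.
\begin{itemize}
\item[(F1)] \emph{Point location}~\cite{DL76,Chz93}. The arrangement of $m$ hyperplanes can be built and preprocessed deterministically in $m^{O(1)}$ time, so that a cell whose closure contains a query point is found in $O(\log m)$ time.
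\item[(F2)] \emph{Deterministic sampling}~\cite{Mat95,CM96}. For constant $\alpha>0$ and a finite nonempty $Q\subset\R^d$, one can find in $O(|Q|)$ time a nonempty $X\subseteq Q$ of size $O(1)$ such that $|X\cap Z|/|X|$ and $|Q\cap Z|/|Q|$ differ by at most $\alpha$, for every intersection $Z$ of at most $2d$ closed halfspaces.
\item[(F3)] \emph{Upper Bound Theorem}~\cite{McM70}. A $d$-polytope with $m$ facets has $O(m^{\lfloor d/2\rfloor})$ vertices. A cyclic $d$-polytope with $m$ vertices has $\Theta(m^{\lfloor d/2\rfloor})$ facets.
\end{itemize}

\section{Dynamic Stability}\label{sec:dynamic}

After some standard geometry we describe two algorithms. One maintains a stable kernel of size $O(k)$ for a set slightly larger than the time allowed per update. The other reduces any set to size $O(\eps^{-d}\log n)$. They are combined by the following rules, which are immediate from the definition.

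\begin{lemma}[Composition]\label{lem:compose}
An $\eps'$-kernel of an $\eps$-kernel of $P$ is an $(\eps+\eps')$-kernel of $P$. A union of $\eps$-kernels of sets $P_i$ is an $\eps$-kernel of $\bigcup_iP_i$.
\end{lemma}

Each insertion creates a new record, which is \emph{live} until it is deleted. A search tree finds the record of a given point in logarithmic time. Unions are maintained with a counter for each point.

\paragraph{Anchors and sites.}
A \emph{box} is a set $B=a+\sum_{i=1}^e[-1,1]v_i$, where $0\le e\le d$ and the $v_i$ are linearly independent. It is an intersection of $2d$ closed halfspaces, and $\wid(B,u)=2\sum_i|\IP{v_i}{u}|$. Put $\beta=2^{d+1}$. The next lemma is a variant of the bounding box construction of Barequet and Har-Peled~\cite{BH01}.

\begin{lemma}\label{lem:anchor}
Let $S$ be finite and nonempty. By minimizing $O(1)$ affine functions over $S$, with $O(1)$ further work, we can find an \emph{anchor set} $A\subseteq S$ of at most $d+1$ points and a box $B\supseteq S$ such that $\wid(B,u)\le\beta\,\wid(A,u)$ for all $u$.
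\end{lemma}

\begin{proof}
We run Gaussian elimination with pivoting. Take $a_0\in S$ and put $\pi_0(p)=p-a_0$. For $i=1,\dots,d$, let $g_i(p)$ be the $i$th coordinate of $\pi_{i-1}(p)$, and let $a_i$ maximize $|g_i|$ over $S$. If $g_i(a_i)=0$, put $v_i=0$ and $\pi_i=\pi_{i-1}$. Otherwise put
\[
v_i=\pi_{i-1}(a_i),\qquad \pi_i(p)=\pi_{i-1}(p)-\frac{g_i(p)}{g_i(a_i)}\,v_i .
\]
For $p\in S$, the multipliers lie in $[-1,1]$ and the first $i$ coordinates of $\pi_i(p)$ vanish. So the nonzero $v_i$ are independent, and $S\subseteq B:=a_0+\sum_i[-1,1]v_i$. With $A=\{a_0,\dots,a_d\}$ we have $|\IP{v_i}{u}|\le\wid(A,u)+\sum_{j<i}|\IP{v_j}{u}|$. Hence $|\IP{v_i}{u}|\le2^{i-1}\wid(A,u)$, and summing gives the claim.
\end{proof}

In particular, if $A$ is the anchor set of $S$, and $B'$ is the box of a subset $S'\subseteq S$, then
\begin{equation}\label{eq:shield}
\wid(B',u)\le\beta\,\wid(S',u)\le\beta\,\wid(S,u)\le\beta^2\wid(A,u).
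\end{equation}

The following is the nearest-neighbor argument of Dudley~\cite{Dud74} and of Bronshteyn and Ivanov~\cite{BI76}, in the form used for kernels in~\cite{Cha06}.

\begin{lemma}\label{lem:sites}
For a box $B$ and $0<\delta\le1/4$, we can list a family $\F$ of $O(1/\delta^{(d-1)/2})$ polynomials of degree at most $2$, in $O(1)$ time each, with this property. For every $p\in B$ and every $u$ there is an $f\in\F$ such that
\[
q\in B,\ \ f(q)\le f(p)\quad\Longrightarrow\quad \IP{p-q}{u}\le\delta\,\wid(B,u).
\]
\end{lemma}

\begin{proof}
Choose affine coordinates in which $B=[-1,1]^e\times\{0\}^{d-e}$. We may assume that $u$ is a unit vector parallel to $B$, so $\wid(B,u)\ge1$. Place a grid of $O(1/\delta^{(d-1)/2})$ \emph{sites} on the boundary of $[-2,2]^d$, with every boundary point within $\sqrt\delta$ of a site. Let $\F$ consist of the squared distances to the sites.

Let $y$ be a site within $\sqrt\delta$ of the point where the ray from $p$ in direction $u$ leaves $[-2,2]^d$. Then $\ell:=\IP{y-p}{u}\ge1-\sqrt\delta\ge1/2$, and $\|y-p\|^2\le\ell^2+\delta\le(\ell+\delta)^2$. If $\|y-q\|\le\|y-p\|$, then $\IP{p-q}{u}=\IP{y-q}{u}-\ell\le\delta$.
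\end{proof}

\paragraph{Workers.}
Both algorithms use staggered rebuilding~\cite{Ove83} in the same way. A \emph{worker of period $r$} holds a set $K\subseteq P$ and repeats a cycle of three phases, each lasting $r$ updates. A cycle begins with $K=\emptyset$.
\begin{enumerate}
\item \emph{Build.} Add $O(r)$ chosen points to $K$, at a rate of $O(1)$ per update.
\item \emph{Serve.} During this phase $K$ must be an $\eps$-kernel of $P$.
\item \emph{Clear.} Empty $K$, at a rate of $O(1)$ points per update.
\end{enumerate}
A deleted point always leaves $K$ at once. During the first two phases it may be replaced by one other point, and every newly inserted point goes directly into $K$.

Thus $|K|=O(r)$, and $K$ changes by $O(1)$ points per update. Run three workers with their cycles shifted by $r$ updates, imagining that they ran on the empty set before the first update. One of them is always serving, so the union of their sets is a stable $\eps$-kernel of size $O(r)$.

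\paragraph{Stable $\eps$-kernels for small sets.}
We speed up exhaustive search by using point location on small blocks, a device that goes back to Yao~\cite{Yao82}.

\begin{lemma}\label{lem:query}
There is a constant $0<c\le1/2$ such that, for every $t\ge2$, a set $S$ of at most $t^{1+c}$ points can be stored so that each of these operations takes $O(t)$ time: insert a point, delete a point, and find a point of $S$ minimizing a given polynomial of degree at most $2$.
\end{lemma}

\begin{proof}
For $p\ne q$, the equation $f(p)=f(q)$ defines a hyperplane in the space of coefficients of $f$. For a block of at most $m$ points, apply (F1) to these hyperplanes and store a minimizer for each cell. It is also a minimizer on the closure of the cell. This takes $O(m^b)$ time for a constant $b\ge1$.

Let $m=\lceil t^{1/b}\rceil$ and $c=1/(2b)$. Divide $S$ arbitrarily into blocks, opening a new one only when all others are full. An update rebuilds one block in $O(t)$ time. A query visits every block and takes $O((t^{1-c}+1)\log m)=O(t)$ time.
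\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:small}
If $P$ never has more than $t^{1+c}$ points, then a stable $\eps$-kernel of size $O(k)$ can be maintained in $O(t)$ time per update.
\end{lemma}

\begin{proof}
We describe a worker of period $k$. At all times it stores $S=P\setminus K$ by Lemma~\ref{lem:query}. Its build phase has two steps.
\begin{itemize}
\item[(a)] For $i=1,\dots,2k+1$, find an anchor set $A_i$ of the current $S$ and move it to $K$. Let $B$ be the box found with the last one, and let $\F$ be given by Lemma~\ref{lem:sites} for $B$ and $\delta=\eps/\beta^2$.
\item[(b)] For each $f\in\F$ in turn, move a minimizer $q_f$ of $f$ over the current $S$ to $K$.
\end{itemize}
If $q_f$ is deleted during the first two phases, repeat (b) for that $f$. The points $q_f$ are distinct, so a deletion causes at most one replacement. Any step that finds $S$ empty is skipped. Each update costs $O(1)$ operations on $S$, and hence $O(t)$ time.

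Consider a moment in the serve phase. If $S=\emptyset$, then $K=P$. Otherwise, since $S$ has only shrunk during this cycle, no step was skipped, $B$ contains $S$ and all the $q_f$, and
\[
f(q_f)\le f(p)\qquad\text{for all }f\in\F\text{ and }p\in S.
\]
At most $2k$ points have been deleted in this cycle, so one of the disjoint sets $A_i$ still lies in $P$. By Lemma~\ref{lem:sites} and~\eqref{eq:shield}, for every $p\in S$ and every $u$, some $q_f\in K$ satisfies
\[
\IP{p-q_f}{u}\le\delta\,\wid(B,u)\le\eps\,\wid(A_i,u)\le\eps\,\wid(P,u).\qedhere
\]
\end{proof}

\paragraph{Reducing the number of points.}
The plan here is Chan's~\cite{Cha09}: put most of the points in a grid that survives many deletions, and recurse on the rest. We find the grid by peeling anchor sets from a sample of constant size. Let $\alpha=1/(16(d+1))$ and $G=\lceil\beta^2/\eps\rceil^d$. Call a set \emph{tight for $P$} if any two of its points $p,q$ satisfy $\IP{p-q}{u}\le\eps\,\wid(P,u)$ for all $u$.

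\begin{lemma}\label{lem:split}
In $O(|Q|+G)$ time, a nonempty set $Q$ can be partitioned into a \emph{residue} of at most $|Q|/4$ points and at most $G$ \emph{buckets}. Every bucket is tight for every $P$ that contains all but at most $\alpha|Q|$ points of $Q$.
\end{lemma}

\begin{proof}
Take $X$ from (F2). Remove anchor sets $A_1,\dots,A_m$ from $X$ one after another, stopping as soon as more than $|X|/8$ points are gone. Then $m>|X|/(8(d+1))=2\alpha|X|$. The box $B$ found with $A_m$ contains at least $7/8$ of $X$, and so at least $3/4$ of $Q$. The residue is $Q\setminus B$. Cut $B$ into $\lceil\beta^2/\eps\rceil$ equal parts along each of its axes, and let the points of $Q$ in each cell form a bucket, breaking ties arbitrarily.

Fix $P$ and $u\ne0$. The narrowest slab normal to $u$ that contains $P$ misses at most $\alpha|Q|$ points of $Q$, and hence at most $2\alpha|X|<m$ points of $X$. It therefore contains some $A_i$. By~\eqref{eq:shield}, $\wid(B,u)\le\beta^2\wid(A_i,u)\le\beta^2\wid(P,u)$, so every cell is tight for $P$.
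\end{proof}

\begin{lemma}\label{lem:large}
If $P$ never has more than $n\ge2$ points, then a stable $\eps$-kernel of size $O(\eps^{-d}\log n)$ can be maintained in $O(\log n)$ time per update.
\end{lemma}

\begin{proof}
Measure time in updates. Let $L=\lceil\log_2n\rceil$, $r_0=GL$, and $C=3/\alpha$. For each level $j=0,\dots,L$, with $r=2^jr_0$, and each multiple $s$ of $r$, we compute a \emph{summary} $\Sigma(r,s)$ during the interval $(s,s+r]$. It consists of a residue of at most $Cr$ points and at most $(L-j)G$ buckets, all disjoint. It will be \emph{valid} throughout $[s+r,s+3r]$, in this sense:
\begin{quote}
its live points are exactly the live points inserted by time $s$, and its buckets are tight for the current $P$.
\end{quote}
Summaries with $s<0$ are empty.

\emph{Computing a summary.} At level $L$ we have $r\ge n$, and we copy the live points inserted by time $s$ into the residue. At a lower level, let $s'$ be whichever of $s-2r$ and $s-3r$ is a multiple of $2r$. Then $\Sigma(2r,s')$ is valid throughout $[s,s+3r]$. We inherit its buckets through one pointer. We read its residue and the points inserted during $(s',s]$, skip those found deleted, and call the result $Q$. Thus $|Q|\le2Cr+3r\le4Cr$.

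If $|Q|\le Cr$, then $Q$ is the new residue. Otherwise Lemma~\ref{lem:split} gives a residue of at most $Cr$ points and at most $G$ more buckets. All of $Q$ was live at time $s$, and $\alpha|Q|\ge3r$, so these buckets stay tight until time $s+3r$. The work is $O(r)$. Spread over $r$ updates, it costs $O(1)$ per level per update.

\emph{Deletions.} The live points, in order of insertion, and each bucket are kept in doubly linked lists. A deleted point is marked and unlinked from all its lists, and marked points are skipped when new lists are filled. Residues are left untouched. The lists created by $\Sigma(r,s)$ are dismantled during $(s+3r,s+4r]$, when all summaries that inherit them have expired. So a point lies in $O(1)$ lists per level, and a deletion takes $O(L)$ time.

\emph{The kernel.} Use workers of period $r_0$. A worker whose cycle begins at time $s+r_0$ uses $\Sigma(r_0,s)$, which is valid during its first two phases. In the build phase it adds to $K$ the live points of the residue, the live points inserted during $(s,s+r_0]$, and one representative of each nonempty bucket. These are $O(r_0)$ points. A deleted representative is replaced from its own bucket, if any point remains there. In the serve phase, each point of $P\setminus K$ shares a tight bucket with a point of $K$, so $K$ is an $\eps$-kernel.
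\end{proof}

\paragraph{Putting it together.}
We finish with a constant number of merge-and-reduce rounds~\cite{BS80,AHV04}. Suppose first that $n\ge2$ is a known upper bound on $|P|$. Put $t=k+\lceil\log_2n\rceil$ and $\ell=\lceil5/c\rceil$, and run all algorithms with error $\eps/(\ell+1)$. Since $\eps^{-d}\le k^4$, Lemma~\ref{lem:large} gives a stable kernel of size $O(t^5)$.

Given a stable kernel of size at most $N$, divide it arbitrarily into groups of at most $t^{1+c}$ points, opening a new group only when all others are full. Apply Lemma~\ref{lem:small} to each group, with each group counting only its own updates. The union of the results is again stable, takes $O(t)$ further time per update, and has size
\[
O\bigl(k\,(N/t^{1+c}+1)\bigr)=O(N/t^c+k).
\]
After $\ell$ such rounds the size is $O(k)$. By Lemma~\ref{lem:compose} the total error is at most $\eps$. Since $\ell$ is a constant, an update causes $O(1)$ changes and takes $O(t)$ time.

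Finally, let $n$ be the current size of $P$. Store $P$ in an array, filling the hole left by a deletion with the last entry. For each $i\ge0$, run the algorithm above with size bound $2^{i+1}$ on the prefix of length
\[
\max\bigl\{0,\ \min\{n,\ 2n-2^i,\ 2^{i+2}-n\}\bigr\}.
\]
This prefix is all of $P$ if $2^i\le n\le2^{i+1}$, and it is empty unless $2^{i-1}<n<2^{i+2}$. It changes by $O(1)$ points per update. Each copy is created when first needed, in $O(\log n)$ time. The union of the at most three nonempty kernels has all the required properties. This proves Theorem~\ref{thm:dynamic}.\qed

\section{Approximation Stability}\label{sec:approx}

We now prove Theorem~\ref{thm:approx}, beginning with the lower bound.

\subsection{Lower Bound}

The example is that of~\cite{APY10}, except that we scale each displacement by the width, so that no fattening is needed. Let $V$ be the vertex set of a cyclic $d$-polytope with $m$ vertices. For each facet $F$, let $c_F$ be its centroid and $u_F$ its outer normal, and choose $v_F\in V-V$ with $\IP{v_F}{u_F}=\wid(V,u_F)$. Let $P$ consist of $V$ and the points $p_F=c_F+\eps v_F$. Then $h(P,u)\le h(V,u)+\eps\,\wid(V,u)$ for all $u$. Hence $V$ is an $\eps$-kernel of $P$, and $\wid(P,u)\le(1+2\eps)\wid(V,u)$.

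Take $\eps<1/2$ sufficiently small. Each $c_F$ lies on only one facet, so $p_F$ is the only point of $P$ beyond the hyperplane of $F$. Omitting it loses at least $\eps\,\wid(V,u_F)>(\eps/2)\,\wid(P,u_F)$ in direction $u_F$. By (F3), $\kappa(P,\eps/2)=\Omega(m^{\lfloor d/2\rfloor})$. Also, no $c_F$ is a vertex. So each point of $V$ is ahead of the rest of $P$ in some fixed direction, by a margin that stays bounded away from zero as $\eps\to0$. Thus every $\eps$-kernel contains $V$, and $\kappa(P,\eps)=m$.

\subsection{Upper Bound}

Let $B$ be the box of $P$ from Lemma~\ref{lem:anchor}. Apply Lemma~\ref{lem:sites} with $\delta=\eps/(2\beta)$ and take one minimizer over $P$ of each $f\in\F$. This gives $\kappa(P,\eps/2)=O(1/\eps^{(d-1)/2})$.

For the other bound we may assume that $P$ spans $\R^d$. Indeed, passing to its affine hull only lowers the bound, and in dimension at most one, two points suffice. Kernels are invariant under affine bijections, so we may also assume that $B=[-1,1]^d$. It is enough to consider directions in $U=\{u:\|u\|_1=1\}$, and for these
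\begin{equation}\label{eq:fat}
2/\beta\le\wid(P,u)\le2 .
\end{equation}
Call a simplex $\sigma=\mathrm{conv}\{u_1,\dots,u_d\}\subset U$ \emph{good} if a single point $a\in P$ satisfies $h(P,u_i)-\IP{a}{u_i}\le3\eps$ for all $i$.

\begin{lemma}\label{lem:cover}
$U$ is covered by $O(\kappa(P,\eps)^{\lfloor d/2\rfloor})$ good simplices.
\end{lemma}

\begin{proof}
Let $K$ be a smallest $\eps$-kernel, and let $\Delta$ be one of the $2^d$ facets of the cross-polytope bounded by $U$. For generic $\tau_a\in[0,\eps]$, the set
\[
\{(u,z)\in\Delta\times\R:\ \IP{a}{u}+\tau_a\le z\le3\ \text{ for all }a\in K\}
\]
is a simple $d$-polytope with at most $|K|+d+1$ facets. The barycentric subdivision of its boundary has $d!$ maximal simplices per vertex, and so $O(|K|^{\lfloor d/2\rfloor})$ in all by (F3). Those in the lower facets project to a cover of $\Delta$. If $u$ lies under the facet $z=\IP{a}{u}+\tau_a$, then $\IP{a}{u}\ge h(K,u)-\eps\ge h(P,u)-3\eps$ by~\eqref{eq:fat}. So the projected simplices are good.
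\end{proof}

\begin{lemma}\label{lem:round}
For each good simplex $\sigma$ there is a set $K_\sigma\subseteq P$ of size $O(\log^{d-2}(2/\eps))$ such that $h(P,u)-h(K_\sigma,u)\le\eps/\beta$ for all $u\in\sigma$.
\end{lemma}

\begin{proof}
Give each $p\in P$ the $d$ costs
\[
z_i(p)=1+\frac{h(P,u_i)-\IP{p}{u_i}}{\eps}\ \in\ [1,\,3/\eps].
\]
Since $\sigma$ is good, some $a\in P$ has all its costs at most $4$. Let $\eta=1/(4\beta)$. For each $i$, fix an index $j\ne i$, and classify the points with $z_i\le4$ by the integers $\lfloor\log_{1+\eta}z_l\rfloor$ for $l\ne j$. From each class put a point of least $z_j$ into $K_\sigma$. The integer for $l=i$ takes $O(1)$ values, and each of the other $d-2$ takes $O(\log(2/\eps))$ values. This gives the size bound.

Let $u=\sum_l\lambda_lu_l$ be a convex combination, and let $p\in P$ maximize $\IP{p}{u}$. Equivalently, $p$ minimizes $\sum_l\lambda_lz_l$. Thus $\sum_l\lambda_lz_l(p)\le\sum_l\lambda_lz_l(a)\le4$, and so $z_i(p)\le4$ for some $i$. For this $i$, the point $q$ chosen from the class of $p$ has $z_l(q)\le(1+\eta)z_l(p)$ for all $l$. Therefore
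\[
\IP{p-q}{u}=\eps\sum_l\lambda_l\bigl(z_l(q)-z_l(p)\bigr)\le4\eta\eps=\eps/\beta.\qedhere
\]
\end{proof}

By~\eqref{eq:fat}, $\eps/\beta\le(\eps/2)\,\wid(P,u)$ on $U$. So the union of the sets $K_\sigma$ over the cover of Lemma~\ref{lem:cover} is an $(\eps/2)$-kernel of size $O(\kappa(P,\eps)^{\lfloor d/2\rfloor}\log^{d-2}(2/\eps))$. This proves Theorem~\ref{thm:approx}.\qed

\subsection{Remarks}

\begin{itemize}
\item[(1)] The exponent $d-2$ has a direct explanation. Of the $d$ costs, one is bounded and one is minimized exactly. Only the others need a logarithmic scale.
\item[(2)] The proof of Theorem~\ref{thm:dynamic} gives a slightly better update time than the one stated, because Lemma~\ref{lem:small} does not require $t\ge k$. Take $t=\lceil k^{2/(2+c)}\rceil+\lceil\log_2n\rceil$, so that $k\le t^{1+c/2}$. The first kernel then has size $O(t^6)$, and a round reduces size $N$ to $O(N/t^{c/2}+k)$. With $\ell=\lceil12/c\rceil$ rounds we obtain a stable $\eps$-kernel of size $O(k)$ in $O(k^{2/(2+c)}+\log n)$ time per update.
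\end{itemize}

\end{document}
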